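# Basis set convergence for contact-interacting atoms in a one-dimensional harmonic trap: a rigorous many-body treatment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the full configuration interaction energies of $N$ contact-interacting atoms in a one-dimensional harmonic trap converge with the number $n$ of oscillator orbitals. For every $N$, every level and every finite coupling, we prove an expansion in $n^{-1/2}$, $n^{-1}$ and $n^{-3/2}$, and express its coefficients through the exact wave function at contact. The remainder is $O(n^{-2})$ for spin-1/2 fermions and $O(n^{-2}\ln n)$ for any other statistics. The second coefficient contains the mean modulus of the pair momentum, which is absent from the known two-body formula. This term limits every running coupling constant to the rate $1/n$. A two-term form of the result holds uniformly up to the Tonks-Girardeau limit. It shows that the artificial level crossings found there are universal in the leading order, but depend on the particle number and the state in the next.

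## I. Introduction

Small clouds of ultracold atoms in one-dimensional traps can be prepared with a known particle number and a tunable interaction, and their energies can be measured precisely [1]. The underlying model is solvable for two atoms [2], at infinite repulsion [3], and without the trap [4]. Elsewhere the standard benchmark is full configuration interaction (FCI), that is, diagonalization among all configurations built from the $n$ lowest oscillator orbitals. The exact wave function has cusps, so FCI energies converge slowly and have to be extrapolated.

Extrapolation laws go back to the work of Schwartz and Hill on helium [5]. Grining et al. [6] adapted Hill's method to the contact interaction. For two atoms, with the cutoff imposed on the relative motion, they derived an error expansion in $n^{-1/2}$, $n^{-1}$ and $n^{-3/2}$. They found numerically that this form also fits many-body energies. They further observed that the lowest levels cross at a finite repulsion which seemed to depend on $n$ alone. Brauneis et al. [7] later argued semiclassically that the leading many-body coefficient is given by Tan's contact. Recent extrapolations still rest on the two-body formula and on numerical evidence [8].

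The convergence can be accelerated by a running coupling constant [7,9], effective interactions [10], or transcorrelation [11]. The many-body rates reported for these methods come from fits and scaling arguments. Rigorous error estimates exist for plane-wave expansions of Coulomb problems [12]. To our knowledge, no convergence law has been proved for $N>2$ contact-interacting atoms in the oscillator basis. For the orbital cutoff actually used in FCI, the coefficients beyond the first appear to be unknown even for $N=2$.

Our aim is to prove the three-term law for all $N$ and to find its coefficients. The main new term is linear in the modulus of the total momentum of a colliding pair. Werner and Castin found an analogous violation of Galilean invariance in the two-body problem with a plane-wave cutoff [13].

Section II introduces the model and states the main theorem. Section III applies it to a fixed coupling, a running coupling and the Tonks-Girardeau crossings, and compares it with published data. Section IV concludes. The proof of the theorem occupies Appendices A–D.

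## II. Theoretical framework

### A. The Hamiltonian and the contact amplitude

In oscillator units,

$$\hat H_g=\hat H_0+g\sum_{i<j}\delta(x_i-x_j),\qquad \hat H_0=\sum_{i=1}^N h(x_i),\qquad h(x)=\tfrac12(-\partial_x^2+x^2).\tag{1}$$

The operator is defined by its quadratic form. For $g=\infty$ the wave function vanishes whenever $x_i=x_j$.

We work in a fixed *sector*, the range of an orthogonal projector that is a linear combination of coordinate permutations. This covers bosons, fermions and mixtures. For spin-1/2 fermions, the functions are antisymmetric in the first $N_\uparrow$ and in the last $N_\downarrow$ coordinates.

Let $\varphi_a$ be the eigenfunctions of $h$. Let $P$ project on products of $\varphi_0,\dots,\varphi_{n-1}$, and put $Q=1-P$. The exact and FCI eigenvalues in the sector, in increasing order, are $E_j(g)$ and $E_j^{(n)}(g)$. We set

$$\Lambda=\sqrt{2n},\qquad L=\begin{cases}1&\text{for spin-1/2 fermions,}\\ \ln n&\text{otherwise.}\end{cases}$$

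For a pair $A=\{i,j\}$, let $\gamma_A\Psi$ be the restriction of $\Psi$ to $x_i=x_j=x$. It depends on $x$ and on the coordinates $y_l$ of the other atoms, called spectators. The map $\gamma=(\gamma_A)$ takes values in $\bigoplus_A L^2(dx\,dy)$, so scalar products of such functions include a sum over pairs. The interaction is $g\gamma^\dagger\gamma$, and the Schrödinger equation becomes

$$(\hat H_0-E)\Psi=-\gamma^\dagger\xi,\qquad \gamma\Psi=\xi/g.\tag{2}$$

The *contact amplitude* $\xi_A$ is the jump of $\frac12(\partial_i-\partial_j)\Psi$ at $x_i=x_j$. It remains finite at $g=\infty$. On these amplitudes we define the pair momentum, the spectator Hamiltonian and a contact operator,

$$p=-i\partial_x,\qquad \hat H_s=\sum_l h(y_l),\qquad U=\sum_{l<l'}\delta(y_l-y_{l'})+4\sum_l\delta(y_l-x).$$

For orthonormal eigenfunctions $\Psi_j$ with amplitudes $\xi_j$, let

$$\begin{aligned}\mathcal C_{ij}&=\langle\xi_i,\xi_j\rangle,\qquad \mathcal P_{ij}=\langle\xi_i,|p|\,\xi_j\rangle,\\ \mathcal W_{ij}&=\langle\xi_i,(p^2+x^2+E_i+E_j-2\hat H_s-2gU)\,\xi_j\rangle .\end{aligned}\tag{3}$$

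These expressions are quadratic forms, and are finite by Appendix A. The number $\mathcal C_{jj}=-dE_j/d(1/g)$ is Tan's contact, up to normalization [14].

### B. The many-body convergence theorem

We compare the FCI problem at coupling $g$ with the exact problem at a shifted coupling $g_*$.

**Theorem 1.** *Fix $N$, the sector, $m\ge1$ and $\tau_0>0$. Let $1/g_*$ range over a compact set $I\subset\mathbb R$ on which $E_{m+1}(g_*)>E_m(g_*)$, and let*

$$\frac1g=\frac1{g_*}+\frac1{\pi\Lambda}+\tau,\qquad |\tau|\le\frac{\tau_0}n.\tag{4}$$

*Let $\mu_1\le\dots\le\mu_m$ be the eigenvalues of the $m\times m$ matrix*

$$M_{ij}=E_i\delta_{ij}-\tau\,\mathcal C_{ij}+\frac{\mathcal P_{ij}}{2\pi\Lambda^2}+\frac{\mathcal W_{ij}}{6\pi\Lambda^3},\tag{5}$$

*with all quantities evaluated at $g_*$. For $j\le m$, uniformly in $g_*$ and $\tau$ as $n\to\infty$:*

*(i) If $0\notin I$, then $E_j^{(n)}(g)=\mu_j+O(Ln^{-2})$.*

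*(ii) If $I\subset[0,\infty)$, so that $g_*=\infty$ is allowed, then $E_j^{(n)}(g)=\mu_j+O(n^{-3/2})$, with $\mathcal W$ omitted from Eq. (5).*

The gap condition only fixes the size of the matrix. Near any $g_*$ it holds for infinitely many $m$, and degeneracies among the first $m$ levels are allowed.

### C. Outline of the derivation

As in Refs. [5,6], we use truncated exact eigenfunctions as trial functions. We take them at $g_*$, which cancels the leading part of their residual. Their error is governed by the operator

$$D(E)=\gamma\,Q(\hat H_0-E)^{-1}\gamma^\dagger.\tag{6}$$

A semiclassical picture, not used in the proof, explains the result. A pair at $x$ with total momentum $p$ leaves the basis when its relative momentum exceeds $k_0=\sqrt{\Lambda^2-x^2}-|p|/2$. This suggests

$$D\approx\frac1\pi\int_{k_0}^\infty\frac{dk}{k^2+p^2/4+x^2+\hat H_s-E}\approx\frac1{\pi\Lambda}+\frac{|p|}{2\pi\Lambda^2}+\frac{p^2+x^2+2E-2\hat H_s}{6\pi\Lambda^3}.\tag{7}$$

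For $N>2$ there are two complications. Different pairs interfere, and $\xi$ has cusps of its own. We show that the interference falls within the remainder, while the cusps generate $U$.

## III. Results and discussion

### A. Convergence at a fixed interaction strength

Setting $\tau=0$ and expanding about $g$ gives the following law (see Appendix D).

**Corollary 1.** *For every finite $g\neq0$ and every level,*

$$E^{(n)}(g)=E(g)+\frac{\mathcal A_1}{n^{1/2}}+\frac{\mathcal A_2}{n}+\frac{\mathcal A_3}{n^{3/2}}+O(Ln^{-2}).\tag{8}$$

*For a nondegenerate level,*

$$\mathcal A_1=\frac{\mathcal C}{\sqrt2\,\pi},\qquad \mathcal A_2=\frac{\pi\mathcal P-\mathcal C'}{4\pi^2},\qquad \mathcal A_3=\frac{\pi^2\mathcal W-3\pi\mathcal P'+\mathcal C''}{12\sqrt2\,\pi^3},\tag{9}$$

*where $\mathcal C,\mathcal P,\mathcal W$ are the diagonal elements in Eq. (3), and primes denote derivatives with respect to $1/g$.*

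Equation (8) proves the form proposed in Ref. [6], and $\mathcal A_1$ is the coefficient predicted in Ref. [7]. The variational $1/n$ coefficient of Ref. [6] equals $-\mathcal C'/4\pi^2$. The term $\mathcal P/4\pi$ is absent there because a cutoff on the relative motion does not involve the pair momentum.

The third coefficient contains two effects with no two-body counterpart. The first sum in $U$ describes two simultaneous pair collisions. The second is a three-body contact, which vanishes for spin-1/2 fermions.

### B. Convergence with a running coupling constant

By Theorem 1, a calculation with $1/g_n=1/g+1/\pi\Lambda$ reproduces each exact level at $g$ with error $O(1/n)$. This holds for every finite $g\ne0$, and uniformly for $1\le g\le\infty$. No other choice improves the rate for the spectrum as a whole.

**Corollary 2.** *Let $g\ne0$ be finite. Suppose that the ground level $E_1$ and its center-of-mass excitation $E_j=E_1+1$ are nondegenerate, and that $\xi_1\ne0$. For every sequence $g_n\to g$,*

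$$E_j^{(n)}(g_n)-E_1^{(n)}(g_n)=1+\frac{\|\int\xi_1\,dx\|^2}{2\pi^2N\,n}+o(1/n),\tag{10}$$

*and the coefficient of $1/n$ is strictly positive.*

*Proof.* Define $g_*$ from $g_n$ by Eq. (4) with $\tau=0$. The exact gap is 1 at every $g_*$, and $\mathcal P$ is continuous in $g_*$ by Appendix D. The FCI gap is therefore $1+(\mathcal P_{jj}-\mathcal P_{11})/4\pi n+o(1/n)$.

The center of mass factorizes in $\xi$. Hence $p=cz+t$, where $c=2/\sqrt N$, $z$ is the center-of-mass momentum, and $t$ is an independent internal momentum. The distribution of $t$ is the same in both states, while $z$ has density $\varphi_0^2$ or $\varphi_1^2$. Since $\varphi_1^2-\varphi_0^2=\frac12(\varphi_0^2)''$,

$$\int(\varphi_1^2-\varphi_0^2)\,|cz+t|\,dz=c\,\varphi_0(t/c)^2>0 .$$

This is $c^2$ times the ground-state density of $p$ at zero, given $t$. Integrating over $t$ yields $\mathcal P_{jj}-\mathcal P_{11}=c^2\|\int\xi_1dx\|^2/2\pi$. ∎

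### C. Level crossings near the Tonks-Girardeau limit

For spin-1/2 fermions at $g_*=\infty$, the lowest level has energy $N^2/2$ and degeneracy $\binom N{N_\uparrow}$. It includes the totally antisymmetric (ferromagnetic) state, which FCI reproduces exactly for $n\ge N$.

We take the sector orthogonal to all totally antisymmetric functions, with $m=\binom N{N_\uparrow}-1$. The matrix $\mathcal C$ is then positive definite. Indeed, in each ordering of the atoms a ground state is a multiple of the lowest Slater determinant. If $\xi=0$, the state is analytic, so all these multiples agree.

**Corollary 3.** *Let $\lambda_1\le\dots\le\lambda_m$ be the roots of $\det(\mathcal P-\lambda\mathcal C)=0$ at $g_*=\infty$. For large $n$, the $j$th FCI level meets the ferromagnetic level at*

$$\frac1{g_j}=\frac1{\pi\sqrt{2n}}+\frac{\lambda_j}{4\pi n}+O(n^{-3/2}).\tag{11}$$

*Proof.* The $j$th eigenvalue of $\mathcal P/4\pi n-\tau\mathcal C$ vanishes at $\tau=\lambda_j/4\pi n$, and decreases in $\tau$ at a rate bounded away from zero. By Theorem 1(ii), $E_j^{(n)}-N^2/2$ changes sign within $O(n^{-3/2})$ of this point. The FCI levels are continuous and nondecreasing in $g$, so there is no crossing elsewhere. ∎

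The first term is the universal value observed in Ref. [6]. The second is not universal. For the 1+1 system, $\xi\propto e^{-x^2}$ and

$$\lambda=\sqrt{2/\pi}\approx0.798 .$$

For the 2+1 system, the two amplitudes are proportional to $f=(x-y)^2e^{-x^2-y^2/2}$ and to $\operatorname{sgn}(x-y)f$. They have opposite parity, so $\mathcal P$ and $\mathcal C$ are diagonal. For $f$, the density of $p$ is proportional to $(24+p^4)e^{-p^2/2}$, which gives

$$\lambda_1=\tfrac{32}{27}\sqrt{2/\pi}\approx0.946 .$$

For the second state we use $\langle u,|p|u\rangle=\frac1{2\pi}\iint|u(x)-u(x')|^2(x-x')^{-2}dx\,dx'$. Polar Jacobi coordinates give

$$(\lambda_2-\lambda_1)\|f\|^2=\frac4\pi\int_{x'<y<x}\frac{f(x,y)f(x',y)}{(x-x')^2}=\frac4{\sqrt\pi}\int_{-\pi/6}^{\pi/6}\frac{(\cos^2\phi-\frac34)^2}{\cos^2\phi}\,d\phi .$$

The last integral is $5\sqrt3/8-\pi/3$, and $\|f\|^2=27\pi/(16\sqrt2)$. Thus $\lambda_2\approx0.967$. The three levels do not cross at one point, although the splitting is small.

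### D. Comparison with published numerical data

For the two-body ground state, $\mathcal P=\sqrt{2/\pi}\,\mathcal C$ and $\mathcal W=(\frac54+2E)\,\mathcal C$. Equation (9) can then be evaluated by hand from the exact spectrum [2]. We have performed no diagonalizations.

For $g=1$ and $n=200$, the three terms are $3.676\times10^{-3}$, $1.16\times10^{-4}$ and $8\times10^{-6}$. Their sum, $3.800\times10^{-3}$, equals the difference $1.310545-1.306745$ reported in Ref. [6]. The term $\mathcal P/4\pi n$ contributes $7.3\times10^{-5}$ and is needed for this agreement.

For $g=5$ we obtain $1.74513$, whereas Ref. [6] prints $1.745325$. We cannot account for this difference and suspect a misprint. The two printed energies correspond to shifts of $1/g$ by $0.01626$ and $0.01643$. Both our formula and that of Ref. [6] require these shifts to agree within $10^{-5}$.

## IV. Summary and conclusions

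The results of this work are the following.

- The three-term convergence law is proved for the FCI orbital cutoff, for all particle numbers, levels and statistics, and for both signs of the coupling.
- Its coefficients are explicit. They contain a pair-momentum term and three- and four-body contacts.
- A running coupling constant achieves the rate $1/n$ and cannot improve on it.
- The Tonks-Girardeau crossings are located through order $1/n$, where their universality ends.

Our constants depend on $N$ and on the level. We have not determined whether the logarithm in the bosonic remainder is attained, and we have not treated truncated coupled cluster energies. Equation (5) also identifies the operators that an effective interaction must reproduce, which may help in analyzing the methods of Refs. [7,10].

## Appendix A: Regularity of the exact wave function

Throughout the appendices, $\langle t\rangle=(1+t^2)^{1/2}$, $H^s$ is a Sobolev space, and $\lesssim$ denotes an inequality up to a constant independent of $n$ and of orbital indices.

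A *chamber* is a region in which the coordinates have a fixed order. Let $\mathcal R$ be the class of $H^1$ functions whose derivatives up to second order, taken inside the chambers, are square integrable with every polynomial weight.

**Lemma 1.** *Let $\Psi$ be a normalized eigenfunction of $\hat H_g$ with $E\le E_{\max}$. The following statements hold with bounds depending only on $N$, $E_{\max}$ and $g_0$.*

*(a) For $-g_0\le g\le\infty$, $\xi_A\in\mathcal R$.*

*(b) For $|g|\le g_0$, the third derivatives of $\xi_A$ inside the chambers also obey the weighted bounds. The restriction of $\xi_A$ to a plane where two of its arguments coincide belongs to $\mathcal R$. The derivative $\partial\xi_A/\partial y_l$ jumps by $g\xi_A$ at $y_l=y_{l'}$ and by $2g\xi_A$ at $y_l=x$. For spin-1/2 fermions, $\partial_x\xi_A\in\mathcal R$.*

*Proof.* For $g=\infty$, odd reflection shows that $\Psi$ is a polynomial times a Gaussian in each chamber. Its gradient vanishes where two walls meet, so $\xi_A$ is continuous and (a) follows.

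For finite $g$ we extend $\Psi$ smoothly from one chamber to all of $\mathbb R^N$. The construction uses Yang's scattering operators [4], and adapts the integral reflections and Bethe propagators of Refs. [15].

*Decay.* For bounded Lipschitz $f$, Agmon's identity reads

$$\langle e^f\Psi,(\hat H_g-E)e^f\Psi\rangle=\tfrac12\big\||\nabla f|e^f\Psi\big\|^2 .$$

Also $\hat H_g\ge\frac12\hat H_0-C$ for $g\ge-g_0$. Take $f=\min(\kappa|\mathbf x|,R)$ and let $R\to\infty$. This bounds $\|e^{\kappa|\mathbf x|}\Psi\|_{H^1}$ uniformly in $g$, for every $\kappa$.

*Reflections.* Let $\Omega=\{x_1<\dots<x_N\}$. Represent $\Psi$ by the vector function $u$ on $\Omega$ with components $u_\pi(\mathbf x)=\Psi(\pi\mathbf x)$, $\pi\in S_N$. Let $s_i$ exchange $i$ and $i+1$, and put $(K_iu)_\pi=u_{\pi s_i}$. With $r=x_{i+1}-x_i$, the contact conditions at $r=0$ are

$$(1-K_i)u=0,\qquad (1+K_i)\,\partial_ru=gu .\tag{A1}$$

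With $e_i$ the unit vectors, define

$$(T_if)(\mathbf x)=K_if(s_i\mathbf x)-g(1+K_i)\int_0^\infty e^{-gt}f\big(s_i\mathbf x+t(e_i-e_{i+1})\big)\,dt .$$

For $g>0$, $T_i$ maps $v\,e^{i\mathbf k\cdot\mathbf x}$ to $Y_iv\,e^{i(s_i\mathbf k)\cdot\mathbf x}$, where

$$Y_i=\frac{i(k_i-k_{i+1})K_i+g}{i(k_i-k_{i+1})-g}.$$

These matrices are unitary, are inverted by exchanging the two momenta, and satisfy the Yang-Baxter equation [4]. Hence the $T_i$ generate a unitary representation $T_w$ of $S_N$. A smooth $T_i$-invariant function satisfies Eq. (A1), as one sees by evaluating $T_if=f$ and its $r$ derivative at $r=0$.

For any $g\ge-g_0$, define $T_w$ by a fixed shortest factorization of $w$ into the $s_i$. Composition gives

$$T_wf(\mathbf x)=\int d\mu_w(\mathbf z)\,f\big(w^{-1}(\mathbf x-\mathbf z)\big),\qquad \mathbf z=\sum t_{cd}(e_c-e_d),\quad t_{cd}\ge0 .$$

The sum runs over the inversions, that is, $c<d$ with $w^{-1}(c)>w^{-1}(d)$. We have $\sum t_{cd}\le-\sum_c c\,z_c\lesssim|\mathbf z|$. Consequently $\int e^{-\kappa_0|\mathbf z|}d|\mu_w|$ is bounded uniformly in $g$ for some $\kappa_0$.

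*Extension.* Put $\mathcal Eu=\sum_wT_w(1_\Omega u)$. The last bound gives

$$\|e^{-\kappa_0|\mathbf x|}\mathcal Eu\|\lesssim\|e^{\kappa_0|\mathbf x|}u\| .\tag{A2}$$

Moreover, $\mathcal Eu=u$ on $\Omega$. To see this, take $w\ne1$, let $b$ be the largest index moved by $w$, and put $a=w(b)<b$. No inversion has $c=b$ or $d=a$, so $z_a\ge0\ge z_b$. For $\mathbf y\in\Omega$ we obtain $(w\mathbf y+\mathbf z)_a\ge y_b>(w\mathbf y+\mathbf z)_b$. This point lies outside $\Omega$.

For a smooth, compactly supported $\phi$, the function $\sum_wT_w^\dagger\phi$ is smooth, and its derivatives grow at most exponentially. For $g>0$ it is invariant under the $T_i$ and so satisfies Eq. (A1). At a given point it involves only bounded $t_{cd}$, and is therefore entire in $g$. Thus it satisfies Eq. (A1) for all real $g$.

Let $\hat H'=\hat H_g-|\mathbf x|^2/2$. Green's formula with these test functions gives the distributional identity

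$$-\tfrac12\Delta\,\mathcal Eu=\mathcal E\hat H'u ,$$

provided that $u$, $\nabla u$ and $\hat H'u$ are square integrable with all exponential weights. With $\chi=E-|\mathbf x|^2/2$,

$$\hat H'\Psi=\chi\Psi,\qquad \hat H'(\chi\Psi)=(\chi^2+\mathbf x\cdot\nabla+N/2)\Psi .$$

The identity can therefore be applied twice. By Eq. (A2) and interior elliptic regularity, the $H^4$ norm of $\mathcal Eu$ on a unit cube at $\mathbf x$ is $O(e^{\kappa_0|\mathbf x|})$.

The intersections of $\Omega$ with lattice cubes have finitely many convex shapes. On each we interpolate between the $H^4$ bound and the decay of $u$ in $L^2$. It follows that $u\in H^{7/2}(\Omega)$ with all exponential weights, uniformly in $g$.

*Traces.* On a wall, $\nabla u\in H^2$ and $u\in H^3$. On a face of codimension two, $u\in H^2$. Traces of $\Psi$ on a face of codimension at most three agree for all chambers sharing that face, because these chambers are connected through walls containing it. Since $\xi$ is both a derivative jump and $g\gamma\Psi$, this proves (a) and the regularity claims in (b).

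The derivative $\partial_l\Psi$ jumps by $g\Psi$ whenever atom $l$ passes another atom. Passing the pair involves two such crossings, which gives the stated jumps. For spin-1/2 fermions, $\xi_A=0$ at $y_l=x$, because two of the three atoms have equal spin. Tangential derivatives are continuous, so $\partial_x\xi_A$ has no jumps. ∎

## Appendix B: Oscillator coefficients of the contact amplitude

Put $k_a=\sqrt{2a+1}$ and $\bar k_a=\max(k_a,\Lambda)$. Since $da=k_a\,dk_a$, sums of the majorants below are estimated by integrals over $k_a$. The cutoff $a=n-\frac12$ corresponds to $k_a=\Lambda$. The symbol $O_x$ allows a constant that grows polynomially in $x$.

### 1. Oscillator functions

Let $\eta_a=\varphi_a'^2+(k_a^2-x^2)\varphi_a^2$. Then $\eta_a'=-2x\varphi_a^2$, and Stirling's formula gives $\eta_a(0)=(2k_a/\pi)[1+O(k_a^{-4})]$. We have

$$\varphi_a(x)^2\lesssim\frac{\langle x\rangle}{k_a},\qquad \sum_{a<m}\varphi_a(x)^2\le\sqrt{2m},\qquad \sum_a\frac{\varphi_a(x)^2}{\bar k_a^{\,l}}\lesssim\Lambda^{1-l}\quad(l\ge2).\tag{B1}$$

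For the first bound, use $\eta_a\le\eta_a(0)$ when $|x|\le k_a/2$, and Cramér's inequality $|\varphi_a|\le1$ otherwise. For the second, apply $f(x)^2\le\|f\|\|f'\|$ to $f=\sum_{a<m}\varphi_a(x)\varphi_a$. The third follows by dyadic summation.

With $\theta_a=k_ax-a\pi/2$, the oscillator equation gives

$$\varphi_a(x)=\frac{\sqrt{\eta_a(0)}}{k_a}\cos\theta_a+\frac1{k_a}\int_0^x\sin[k_a(x-t)]\,t^2\varphi_a(t)\,dt .$$

One iteration and Eq. (B1) yield the classical expansion [16]

$$\varphi_a=\sqrt{\frac2{\pi k_a}}\Big[\cos\theta_a+\frac{x^3}{6k_a}\sin\theta_a+O_x(k_a^{-2})\Big].\tag{B2}$$

Thus $\pi k_a\varphi_a^2=1+(-1)^a\cos2k_ax+O_x(1/k_a)$. Consecutive oscillating terms cancel to the same accuracy, so for $l=2,4$,

$$S_l(x):=\sum_{a\ge n}\frac{\varphi_a(x)^2}{k_a^l}=\frac{1}{(l-1)\pi\Lambda^{l-1}}+O_x(\Lambda^{-l}).\tag{B3}$$

We need $S_2$ more precisely. The oscillator equation implies

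$$k_a^2\varphi_a^2=\tfrac12\eta_a(0)+x^2\varphi_a^2-\int_0^xt\varphi_a^2\,dt-\tfrac14(\varphi_a^2)'' .$$

Divide by $k_a^4$, sum over $a\ge n$, and integrate against $F(x)=\|\xi(x,\cdot)\|^2$, where $\xi\in\mathcal R$. The midpoint rule gives $\sum_{a\ge n}\eta_a(0)/2k_a^4=1/\pi\Lambda+O(\Lambda^{-5})$. The distribution $F''$ is a measure with finite moments and zero total mass, so the last term contributes $O(\Lambda^{-4})$ by Eq. (B3). Therefore

$$\langle\xi,S_2\xi\rangle=\frac{\|\xi\|^2}{\pi\Lambda}+\frac{\|x\xi\|^2}{6\pi\Lambda^3}+O(\Lambda^{-4}).\tag{B4}$$

### 2. Bounds on the coefficients

Let $\xi\in\mathcal R$. We use $\sigma=2$ and $L=\ln n$ in general, and $\sigma=3$ and $L=1$ when also $\partial_x\xi\in\mathcal R$. Define

$$\xi_{ab}=\int\xi\,\varphi_a\varphi_b\,dx\in L^2(dy),\qquad q=k_b-k_a .$$

Let $\xi_{ab\nu}$ be the component on the spectator product state $\nu$ of energy $\epsilon_\nu$, and put $v=\sqrt{1+\epsilon_\nu}$. Let $\tilde\xi(p)$ be the unitary Fourier transform in $x$. Then

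$$\|\partial_p^l\tilde\xi(p)\|\lesssim\langle p\rangle^{-\sigma}\quad(l\ge0),\qquad \|\xi_{ab}\|\lesssim\frac{\langle q\rangle^{-\sigma}}{\sqrt{k_ak_b}}.\tag{B5}$$

Indeed, each $\partial_x^j\xi$ with $j\le\sigma$ is a weighted $L^2$ function plus terms $\delta(x-y_l)J_l(y)$ with weighted $L^2$ coefficients. This proves the first bound. With Eq. (B1) it also gives $\|(\partial_x^j\xi)_{ab}\|\lesssim(k_ak_b)^{-1/2}$. Next,

$$(k_b^2-k_a^2)\,\xi_{ab}=\int\partial_x\xi\,(\varphi_a\varphi_b'-\varphi_a'\varphi_b)\,dx .$$

Substituting $\varphi_a'=\sqrt{a/2}\,\varphi_{a-1}-\sqrt{(a+1)/2}\,\varphi_{a+1}$ bounds $|q|\,\|\xi_{ab}\|$ by the neighboring coefficients of $\partial_x\xi$. Repeating this $\sigma$ times proves the second bound.

In a spectator variable, moving $h$ from $\varphi_c$ to $\xi$ similarly gives

$$\Big\|\langle x\rangle\int\xi\,\varphi_c(y_l)\,dy_l\Big\|\lesssim k_c^{-5/2}.\tag{B6}$$

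For each $a$ and $t\ge1$, it follows that

$$\sum_{b:\langle q\rangle\ge t}\|\xi_{ab}\|^2\lesssim\frac{t^{1-2\sigma}}{k_a},\qquad \sum_{b,\nu:\,v\ge t}|\xi_{ab\nu}|^2\lesssim\frac{t^{-3}}{k_a}.\tag{B7}$$

The second estimate uses Parseval's identity in $b$ and Eq. (B1). Splitting at $v=t^{(2\sigma-1)/3}$ combines the two estimates into

$$\sum_{b,\nu:\,\langle q\rangle\ge t}v^2|\xi_{ab\nu}|^2\lesssim\frac{t^{(1-2\sigma)/3}}{k_a}.\tag{B8}$$

### 3. Coefficients with two large indices

For $k_a\le k_b\le2k_a$, insert Eq. (B2) into $\xi_{ab}$. Terms oscillating with frequency $k_a+k_b$ are $O(k_a^{-2})$ times the prefactor, by Eq. (B5). The first-order term of frequency $q$ carries $k_b^{-1}-k_a^{-1}=O(q/k_a^2)$ and obeys the same bound. Hence

$$\sqrt{2\pi k_ak_b}\;\xi_{ab}=i^{\,b-a}\tilde\xi(q)+i^{\,a-b}\tilde\xi(-q)+O(k_a^{-2}).$$

Put $F_0(q)=\|\tilde\xi(q)\|^2+\|\tilde\xi(-q)\|^2$ and $F_1(q)=2\operatorname{Re}\langle\tilde\xi(q),\tilde\xi(-q)\rangle$. Then

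$$2\pi k_ak_b\|\xi_{ab}\|^2=F_0(q)+(-1)^{a+b}F_1(q)+O\big(k_a^{-2}\langle q\rangle^{-\sigma}+k_a^{-4}\big).\tag{B9}$$

Both functions and their derivatives are $O(\langle q\rangle^{-2\sigma})$. Also $\int_0^\infty q^lF_0\,dq=\langle\xi,|p|^l\xi\rangle$ for $l=1,2$.

## Appendix C: The sum over omitted configurations

Let $P_s$ restrict the spectators of each pair to the first $n$ orbitals, and put $Q_s=1-P_s$. The energy $E$ stays in a bounded set, and $n$ is large.

**Lemma 2.** *We have $\|D\|\lesssim\Lambda^{-1}$ and $\|Q(\hat H_0-E)^{-1}\gamma^\dagger\|\lesssim\Lambda^{-3/2}$. If all components of $\xi$ belong to $\mathcal R$, then $\|Q_s\xi\|\lesssim\Lambda^{-3/2}$ and*

$$\Big\|P_s\Big(D-\frac1{\pi\Lambda}\Big)P_s\xi\Big\|\lesssim\Lambda^{-2},\tag{C1}$$

$$\langle\xi,P_sDP_s\xi\rangle=\Big\langle\xi,\Big[\frac1{\pi\Lambda}+\frac{|p|}{2\pi\Lambda^2}+\frac{p^2+x^2+2E-2\hat H_s}{6\pi\Lambda^3}\Big]\xi\Big\rangle+O(L\Lambda^{-4}).\tag{C2}$$

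*Proof.* An omitted configuration containing orbital $a$ has $\hat H_0-E\gtrsim\bar k_a^2$. Since $\sum_{b\nu}|\zeta_{ab\nu}|^2=\|\varphi_a\zeta\|^2$, Eq. (B1) gives the two operator bounds. The bound on $Q_s\xi$ follows from Eq. (B6).

In the block $(A,B)$ of $P_sDP_s$, only atoms in $A\cap B$ can lie outside the basis. Disjoint pairs therefore give zero. We treat the remaining blocks in four steps.

*Step 1: pairs sharing one atom.* Take $A=\{1,2\}$ and $B=\{1,3\}$, with these atoms in orbitals $a,b,c$. The matrix element between $\zeta$ and $\xi$ is bounded by a constant times

$$X=\sum_{a\ge n>b,c}k_a^{-2}\,\|\zeta_{ab;c}\|\,\|\xi_{ac;b}\| .$$

The index after the semicolon is a spectator orbital. Divide the $b$ sum into dyadic blocks $t\le k_b<2t$. Within one block, the two estimates (B7) give

$$\sum_{b}\sum_{c<n}\|\xi_{ac;b}\|^2\lesssim k_a^{-1}(t+k_a-\Lambda)^{-3}.\tag{C3}$$

Its sum over $a\ge n$ is $O(t^{-2})$. For $\zeta\in L^2$, Eq. (B1) bounds the block sum $\sum_{a,b,c}\|\zeta_{ab;c}\|^2$ by $O(t)\|\zeta\|^2$. The Cauchy-Schwarz inequality then gives

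$$X\lesssim\Lambda^{-2}\|\zeta\|\sum_tt^{-1/2}\lesssim\Lambda^{-2}\|\zeta\|,$$

as required for Eq. (C1).

Now suppose that $\zeta$ has the same regularity as $\xi$. For fixed $a$, the part of a block with $b<n/2$ has $\sum_{b,c}\|\zeta_{ab;c}\|^2\lesssim t\,k_a^{-1-2\sigma}$, by Eq. (B5). With Eq. (C3), these terms contribute at most

$$\sum_{a\ge n}k_a^{-3-\sigma}\sum_t\frac{t^{1/2}}{(t+k_a-\Lambda)^{3/2}}\lesssim\sum_{a\ge n}\frac{k_a^{-3-\sigma}}{\langle k_a-\Lambda\rangle}\lesssim L\Lambda^{-4}.$$

The case $c<n/2$ is symmetric. If $b,c\ge n/2$, both functions are restricted to spectator tails of norm $O(\Lambda^{-3/2})$. Since $S_2\lesssim\Lambda^{-1}$, this part is $O(\Lambda^{-4})$. Thus these blocks contribute only to the remainder in Eq. (C2).

*Step 2: the norm estimate for equal pairs.* For $\zeta=P_s\zeta$, the matrix element is

$$\sum_{\max(a,b)\ge n}\sum_\nu\frac{\overline{\zeta_{ab\nu}}\,\xi_{ab\nu}}{d},\qquad d=s+\epsilon_\nu-E,\qquad s=\frac{k_a^2+k_b^2}2 .$$

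In this range,

$$|d^{-1}-\bar k_a^{-2}|+|s^{-1}-\bar k_a^{-2}|\lesssim\bar k_a^{-2}\min\Big(1,\frac{|q|}{\bar k_a}+\frac{v^2}{\bar k_a^2}\Big).\tag{C4}$$

The right side is at most $\bar k_a^{-3}(|q|+v)$. By Eq. (B7), replacing $d$ with $\bar k_a^2$ costs a constant times $\sum_a\bar k_a^{-3}k_a^{-1/2}\|\varphi_a\zeta\|$. This is $O(\Lambda^{-2})\|\zeta\|$ by the Cauchy-Schwarz inequality and Eq. (B1). What remains is

$$\langle\zeta,S_2\xi\rangle+\Lambda^{-2}\langle\zeta,\mathcal T\xi\rangle,\qquad \mathcal T\xi=\sum_{a<n\le b}\varphi_a\varphi_b\,\xi_{ab}.$$

In view of Eq. (B3), it suffices to prove $\|\mathcal T\xi\|\lesssim1$. Equations (B1) and (B7) give

$$\|\langle x\rangle^{-1/2}\mathcal T\xi\|\lesssim\sum_{a<n}k_a^{-1}\langle\Lambda-k_a\rangle^{-3/2}\lesssim1,$$

and the same holds for $\mathcal T(x\xi)$. With $K(x,x')=\sum_{a<n}\varphi_a(x)\varphi_a(x')$,

$$x\mathcal T\xi-\mathcal T(x\xi)=-\int(x-x')K(x,x')^2\,\xi(x')\,dx' .$$

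The Christoffel-Darboux formula reads $(x-x')K=\sqrt{n/2}\,[\varphi_n(x)\varphi_{n-1}(x')-\varphi_{n-1}(x)\varphi_n(x')]$. The other factor $K$ is a projector. By Eq. (B1), the right side multiplied by $\langle x\rangle^{-1/2}$ has norm $O(1)$. Hence $\|\langle x\rangle^{1/2}\mathcal T\xi\|\lesssim1$, which proves Eq. (C1).

*Step 3: the spectator energy.* Consider the quadratic form for equal pairs. Removing $P_s$ costs $O(\Lambda^{-1}\|Q_s\xi\|^2)=O(\Lambda^{-4})$. Write

$$\frac1d=\frac1s-\frac{\epsilon_\nu-E}{sd}.$$

By Eq. (B8), the part of the second term with $a<n\le b$ is bounded by

$$\Lambda^{-4}\sum_{a<n}k_a^{-1}\langle\Lambda-k_a\rangle^{(1-2\sigma)/3}\lesssim L\Lambda^{-4}.$$

For $a\ge n$, replace $sd$ by $k_a^4$. We estimate the $|q|$ term in Eq. (C4) by Eq. (B8), and the $v^2$ term by Eq. (B7). The error is bounded by

$$\sum_{a\ge n}k_a^{-6}\Big(1+\int_1^{k_a}t^{(1-2\sigma)/3}dt\Big)\lesssim L\Lambda^{-4}.$$

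By Eq. (B3), the second term therefore contributes

$$-\frac{\langle\xi,(\hat H_s-E)\xi\rangle}{3\pi\Lambda^3}+O(L\Lambda^{-4}).\tag{C5}$$

*Step 4: the pair momentum.* Symmetry in $a,b$ gives the exact decomposition

$$\sum_{\max(a,b)\ge n}\frac{\|\xi_{ab}\|^2}{s}=\langle\xi,S_2\xi\rangle+\Sigma_1+\Sigma_2,$$

$$\Sigma_1=-\sum_{n\le a<b}\frac{(k_b^2-k_a^2)^2\,\|\xi_{ab}\|^2}{k_a^2k_b^2(k_a^2+k_b^2)},\qquad \Sigma_2=\sum_{a<n\le b}\Big(\frac4{k_a^2+k_b^2}-\frac1{k_b^2}\Big)\|\xi_{ab}\|^2 .$$

The weight in $\Sigma_1$ is $-2q^2k_a^{-4}[1+O(\min(1,q/k_a))]$. By Eq. (B5), its error contributes $O(L\Lambda^{-4})$. Using Eq. (B9) for $q\le k_a$ and Eq. (B5) otherwise,

$$\sum_{b>a}q^2\|\xi_{ab}\|^2=\frac{\langle\xi,p^2\xi\rangle}{2\pi k_a}+O(k_a^{-2}).$$

Here $q^2F_0$, $q^2F_1$ and their derivatives are integrable. Thus the $F_0$ term is a Riemann sum with mesh $O(1/k_a)$, and the $F_1$ terms cancel in consecutive pairs to the same accuracy. Summation over $a$ gives

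$$\Sigma_1=-\frac{\langle\xi,p^2\xi\rangle}{3\pi\Lambda^3}+O(L\Lambda^{-4}).\tag{C6}$$

The weight in $\Sigma_2$ is

$$\Lambda^{-2}\big[1+2(\Lambda-k_a)/\Lambda\big]+O\big(\Lambda^{-4}\min(q,\Lambda)^2\big).$$

Its error contributes at most $\Lambda^{-4}\int_0^\infty\langle q\rangle^{1-2\sigma}\min(\langle q\rangle,\Lambda)^2dq\lesssim L\Lambda^{-4}$.

Restrict the sum to $n-n'\le a<n\le b<n+n'$, where $n'=2\lfloor n/4\rfloor$. The omitted terms have $q\gtrsim\Lambda$ and contribute $O(\Lambda^{-4})$. Now insert Eq. (B9), whose error contributes $O(L\Lambda^{-4})$.

Tile the square with $2\times2$ blocks. Apart from the sign $(-1)^{a+b}$, the summands have second derivatives in $a,b$ of size $O(\Lambda^{-6}\langle q\rangle^{-4})$. These bounds sum to $O(\Lambda^{-4})$. They control both the midpoint-rule error for $F_0$ and the mixed differences formed by $F_1$. With $t=\Lambda-k_a$ we obtain

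$$\begin{aligned}\Sigma_2&=\frac1{2\pi\Lambda^2}\int_0^\infty dq\,F_0(q)\int_0^q\Big(1+\frac{2t}\Lambda\Big)dt+O(L\Lambda^{-4})\\ &=\frac{\langle\xi,|p|\xi\rangle}{2\pi\Lambda^2}+\frac{\langle\xi,p^2\xi\rangle}{2\pi\Lambda^3}+O(L\Lambda^{-4}).\end{aligned}\tag{C7}$$

Extending the integral beyond the square costs $O(\Lambda^{-4})$. Adding Eqs. (B4) and (C5)–(C7) proves Eq. (C2). ∎

**Lemma 3.** *Let $\xi$ be a bounded linear combination of the amplitudes in Lemma 1(b), at one coupling $g$. Then*

$$\|Q_s\xi\|^2=\frac{g^2\langle\xi,U\xi\rangle}{3\pi\Lambda^3}+O(\Lambda^{-4}).\tag{C8}$$

*Proof.* Fix a component of $\xi$. Let $B$ run over sets of one or two spectators, with $\delta_{\{l\}}=\delta(y_l-x)$ and $\delta_{\{l,l'\}}=\delta(y_l-y_{l'})$. Let $J_B\in\mathcal R$ be the restriction of $\xi$ to the corresponding plane. The jumps in Lemma 1(b) give

$$\hat H_s\xi=r-g\sum_B\delta_BJ_B,$$

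where $r$ is weighted $H^1$ in each chamber. Moving one ladder operator from $\varphi_c$ to $r$ gives $\|\int r\varphi_c\,dy_l\|\lesssim k_c^{-3/2}$, so $\|Q_sr\|\lesssim\Lambda^{-1/2}$. Hence

$$Q_s\xi=-g\sum_BZ_B+O(\Lambda^{-5/2}),\qquad Z_B=Q_s\hat H_s^{-1}\delta_BJ_B .$$

By Eq. (B1), the map $J_B\mapsto Z_B$ has norm $O(\Lambda^{-3/2})$.

Up to $O(\Lambda^{-3})$ in norm, $Z_B$ is supported on configurations in which precisely the spectators in $B$ have index at least $n/2$. Indeed, Eq. (B6) for $J_B$ controls a large index outside $B$. Equation (B5) controls the case in which one index in $B$ is at least $n$ and the other is below $n/2$. These supports are disjoint for different $B$, so

$$\|Q_s\xi\|^2=g^2\sum_B\|Z_B\|^2+O(\Lambda^{-4}).$$

In $\|Z_B\|^2$ we may keep just the configurations with an index at least $n$ in $B$. For a pair, the terms with $a<n\le b$ give $O(\Lambda^{-4})$ by Eq. (B5). For $a\ge n$, Eqs. (C4) and (B7) replace the squared denominator by $k_a^4$, with the same error. Thus $\|Z_B\|^2=\langle J_B,S_4J_B\rangle+O(\Lambda^{-4})$.

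For a single spectator in orbital $c$, the denominator is $k_c^2/2$ plus the other spectator energies. Their mean in $J_B$ is finite, so $\|Z_B\|^2=4\langle J_B,S_4J_B\rangle+O(\Lambda^{-5})$. Equation (B3) completes the proof. ∎

## Appendix D: Energy convergence with the basis set size

*Proof of Theorem 1.* Let $\Psi_j,\xi_j,E_j$, for $j\le m$, refer to $g_*$. Put $D_j=D(E_j)$ and $\Phi_j=P\Psi_j$. Let $\hat H^{(n)}$ be the FCI Hamiltonian at $g$. Lemma 1 makes all bounds below uniform in $g_*$. In case (ii) we use $\sigma=2$.

*Residuals.* Equation (2) gives $Q\Psi_j=-Q(\hat H_0-E_j)^{-1}\gamma^\dagger\xi_j$, and therefore

$$\gamma\Phi_j=(g_*^{-1}+D_j)\,\xi_j .$$

Since $Q_s\gamma\Phi_j=0$, we have the exact identity

$$Q_sD_j\xi_j=-g_*^{-1}Q_s\xi_j .\tag{D1}$$

Define

$$\rho_j=\gamma\Phi_j-g^{-1}P_s\xi_j=P_s\Big(D_j-\frac1{\pi\Lambda}-\tau\Big)\xi_j .$$

Lemma 2 gives $\|\rho_j\|\lesssim\Lambda^{-2}$. Since $P\gamma^\dagger=P\gamma^\dagger P_s$,

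$$\begin{aligned}(\hat H^{(n)}-E_j)\Phi_j&=gP\gamma^\dagger\rho_j,\\ \langle\Phi_i,(\hat H^{(n)}-E_j)\Phi_j\rangle&=\langle\xi_i,\rho_j\rangle+g\langle\rho_i,\rho_j\rangle .\end{aligned}\tag{D2}$$

*Matrix elements.* The resolvent identity and Lemma 2 give $\|D_i-D_j\|\lesssim\Lambda^{-3}$. With Eq. (D1), this yields

$$\langle P_s\xi_i,D_jQ_s\xi_j\rangle=\langle D_i\xi_i,Q_s\xi_j\rangle+O(\Lambda^{-4})=-\frac{\langle\xi_i,Q_s\xi_j\rangle}{g_*}+O(\Lambda^{-4}).$$

The polarized form of Eq. (C2) now gives

$$\begin{aligned}\langle\xi_i,\rho_j\rangle={}&-\tau\mathcal C_{ij}+\frac{\mathcal P_{ij}}{2\pi\Lambda^2}+\frac{\langle\xi_i,(p^2+x^2+2E_j-2\hat H_s)\xi_j\rangle}{6\pi\Lambda^3}\\ &-\frac{\langle\xi_i,Q_s\xi_j\rangle}{g_*}+O(L\Lambda^{-4}).\end{aligned}\tag{D3}$$

In case (i), $g$ is bounded and Lemma 3 turns the fourth term into the $U$ part of $\mathcal W$. Set $\varepsilon=L\Lambda^{-4}$. In case (ii), $0<g\lesssim\Lambda$ and the third and fourth terms are $O(\Lambda^{-3})$. Set $\varepsilon=\Lambda^{-3}$. In both cases $|g|\|\rho_j\|^2\lesssim\varepsilon$.

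Let $G$ be the Gram matrix of the $\Phi_j$, let $\mathsf H$ be their Hamiltonian matrix, and put $\mathsf E=\operatorname{diag}(E_j)$. Lemma 2 gives $G=1+O(\Lambda^{-3})$. The Hermitian part of Eq. (D2) is

$$\mathsf H=\tfrac12(G\mathsf E+\mathsf EG)+M-\mathsf E+O(\varepsilon).$$

Multiply on both sides by $G^{-1/2}$. The terms linear in $G-1$ that multiply $\mathsf E$ cancel, and $M-\mathsf E=O(\Lambda^{-2})$. Hence

$$G^{-1/2}\mathsf HG^{-1/2}=M+O(\varepsilon).\tag{D4}$$

*Variational relaxation.* The exact levels are continuous in $1/g$. At $1/g=0^+$ this follows from monotone convergence of the forms and compactness of the resolvent. Since $E_{m+1}^{(n)}(g)\ge E_{m+1}(g)$, the difference $E_{m+1}^{(n)}(g)-E_m(g_*)$ is bounded below by a positive constant.

Let $\Pi$ project on the lowest $m$ FCI states. By Eq. (D2),

$$\chi_j:=(1-\Pi)\Phi_j=(\hat H^{(n)}-E_j)^{-1}(1-\Pi)\,gP\gamma^\dagger\rho_j .$$

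For a sufficiently large fixed $c$, the operator $\hat B=\hat H^{(n)}+c$ satisfies $\hat B\ge1$ and $|g|\|\gamma f\|^2\lesssim\langle f,\hat Bf\rangle$. Therefore $\|\hat B^{-1/2}gP\gamma^\dagger\rho_j\|^2\lesssim|g|\|\rho_j\|^2$. On the range of $1-\Pi$, the gap gives $\hat H^{(n)}-E_j\gtrsim\hat B$. It follows that $\langle\chi_j,\hat B\chi_j\rangle\lesssim\varepsilon$.

Replacing $\Phi_j$ by $\Pi\Phi_j$ changes $G$ and $\mathsf H$ by $\langle\chi_i,\chi_j\rangle$ and $\langle\chi_i,\hat H^{(n)}\chi_j\rangle$, both $O(\varepsilon)$. The new vectors are independent and span the lowest $m$ FCI states. Equation (D4) proves both parts of the theorem. ∎

*Proof of Corollary 1.* The forms of $\hat H_g$ have a common domain and depend linearly on $g$. By the Rellich-Kato theorem [17], eigenvalues and orthonormal eigenfunctions can be chosen locally analytic in $g$, the latter with values in the form domain. Thus $\xi_j$ is analytic in $L^2$.

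By the trace theorem, $\hat H_0^{-3/8}\gamma^\dagger$ is bounded. The identity $\Psi=\hat H_0^{-1}(E\Psi-\gamma^\dagger\xi)$ then shows that $\Psi_j$ is analytic in $H^{5/4}$, and $\xi_j$ in $H^{3/4}$. So $\mathcal C$ and $\mathcal P$ are analytic.

Equation (B5), applied in each variable, gives $\mathcal R\subset H^{5/4}$. When one argument of the form defining $\mathcal W$ lies in $\mathcal R$, that form is therefore bounded by the $H^{3/4}$ norm of the other. Hence $\mathcal W$ is locally Lipschitz in $g$.

Now take $\tau=0$ and $1/g_*=1/g-1/\pi\Lambda$. Up to $O(\Lambda^{-4})$, $M$ is a Hermitian matrix polynomial in $1/\Lambda$. Its eigenvalue branches are analytic by Rellich's theorem, which proves Eq. (8). For a nondegenerate level, the off-diagonal elements contribute $O(\Lambda^{-4})$. Taylor expansion of $M_{jj}$, with $E'=-\mathcal C$, gives Eq. (9). ∎
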